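# Decoupling of light quark masses beyond four loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The constant $\zeta_m$, which connects the $\overline{\rm MS}$ masses of light quarks across a flavour threshold, is known to four loops. We compute two families of its colour structures for every loop order $L$: all terms with the maximal number of closed quark loops, and the terms $C_F^2T_F^{L-2}n_hn_l^{L-3}$. The five-loop coefficients are given analytically. In QCD they determine the $n_l^3$ term and the part of the $n_l^2$ term which is free of $C_A$. In QED they determine both terms completely.

## 1 Introduction

In the $\overline{\rm MS}$ scheme heavy quarks have to be removed explicitly when a threshold is crossed. For a light quark mass the matching condition reads

$$m_q^{(n_l)}(\mu)=\zeta_m\,m_q^{(n_l+n_h)}(\mu).\tag{1}$$

The package `RunDec` [1] provided $\zeta_m$ to three loops [3]. Its third version [2] contains the four-loop term [5], which is also known for general colour factors [6].

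At five loops the logarithms follow from the renormalization group [5]. To our knowledge no part of the constant term has been published. Five-loop massive tadpoles have recently led to the heavy-quark condensate, and decoupling is named there as a future application [7]. The constant is needed together with six-loop running, which is now available in QED [8].

Consider $n_h$ quarks with $\overline{\rm MS}$ mass $m$ and choose $\mu=m(\mu)$. With $a=\alpha_s/\pi$, $C=C_F$, $N=T_Fn_l$ and $h=T_Fn_h$ we write

$$\zeta_m=1+\sum_{L\ge2}a^L\Big[\,C\sum_{j=1}^{L-1}X_{L,j}\,h^jN^{L-1-j}+C^2hN^{L-3}\,Y_L+\dots\Big].\tag{2}$$

This paper gives formulae for all $X_{L,j}$ and $Y_L$ and evaluates them for $L=5$. The dots stand for the other colour structures, which we do not compute. The displayed terms are the same for $\zeta_m$ and $\ln\zeta_m$, and for the coupling of either theory.

We work in four dimensions and treat each quantity as a functional of the effective charge. The bubble-chain technique goes back to [9, 11], and its formulation as an integral over the gluon virtuality to [12]. The $\overline{\rm MS}$ scheme enters only through known large-$n_f$ anomalous dimensions [9, 10]. The main new ingredient is the two-loop massive polarization function with arbitrary powers of both gluon virtualities. Its expansion at small external momentum was obtained in [13], and its relation to forward light-by-light scattering is discussed in [14].

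Section 2 collects the formulae for the running. The coefficients $X_{L,j}$ are derived in Section 3 and the $Y_L$ in Section 4. Section 5 contains the five-loop results and the checks. The massive kernel is computed in the Appendix.

## 2 Running coupling and running mass at large $n_f$

The displayed terms of (2) do not depend on $C_A$, so we set $C_A=0$. They come from diagrams with $L-1$ or $L-2$ closed quark loops. By Furry's theorem, such a diagram has one or two dressed gluons on the open quark line and at most one two-loop polarization insertion.

### 2.1 Renormalization group functions

Let $da/d\ln\mu^2=\beta$ and $d\ln m_q/d\ln\mu^2=-\gamma_m$. With $b=Na/3$,

$$\beta=\frac{Na^2}{3}\Big[1+\frac{9C}{4N}B(b)+\dots\Big],\qquad \gamma_m=\frac{3Ca}{4}\Big[g(b)+\frac CN\tilde g(b)+\dots\Big].\tag{3}$$

Define

$$\theta(s)=\frac{\Gamma(1+s)\Gamma(1-s)^3}{\Gamma(1-2s)},\qquad r(s)=\frac{1-s}{(1-2s)(1-\frac23s)},\qquad \phi(s)=e^{-5s/3}r(s)\theta(s).$$

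From [9] one has

$$g=\frac{(1-\frac23b)^2(1-2b)}{(1-b)^2(1-\frac12b)\,\theta(b)},\qquad B'=(1+b)(1-2b)\,g,\qquad B(0)=0.\tag{4}$$

The mass exponent at order $1/n_f^2$ is given in [10] (Eqs. (27), (28) and (37) of the second paper). Equating it to $\gamma_m$ at the $d$-dimensional fixed point yields

$$\tilde g=\frac94B\,(bg)'+\frac{9bg^2}{4(3-2b)}\Big\{3(2-b)(1-b)\big[\psi'(1-b)-\zeta_2\big]+\frac{2(1-b)^2(1+b)}{b(2-b)}-\frac{3(2-b)}{1-b}-\frac{1-4b+2b^2}{b}\Big\}.\tag{5}$$

Taylor coefficients are denoted by a subscript, and $\phi_0=g_0=1$.

| $n$ | $\phi_n$ | $g_n$ | $B_n$ |
|---|---|---|---|
| 1 | $0$ | $-\frac56$ | $1$ |
| 2 | $\frac{31}{18}$ | $-\frac{35}{36}$ | $-\frac{11}{12}$ |
| 3 | $\frac{197}{81}-2\zeta_3$ | $-\frac{83}{72}+2\zeta_3$ | $-\frac{77}{108}$ |
| 4 | $\frac{1141}{216}-3\zeta_4$ | $-\frac{65}{48}-\frac53\zeta_3+3\zeta_4$ | $\frac{107}{288}+\frac12\zeta_3$ |
| 5 | $\frac{15185}{1458}-\frac{31}9\zeta_3-6\zeta_5$ | $-\frac{451}{288}-\frac{35}{18}\zeta_3-\frac52\zeta_4+6\zeta_5$ | $\frac{251}{720}-\frac{11}{15}\zeta_3+\frac35\zeta_4$ |

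Furthermore,

$$\begin{aligned}\tilde g_1&=\tfrac38,\qquad \tilde g_2=-\tfrac{69}8+9\zeta_3,\qquad \tilde g_3=\tfrac{19}{12}-\tfrac{45}2\zeta_3+\tfrac{27}2\zeta_4,\\ \tilde g_4&=\tfrac{4483}{384}+\tfrac{99}8\zeta_3-\tfrac{135}4\zeta_4+18\zeta_5,\\ \tilde g_5&=\tfrac{19307}{1440}-\tfrac{2779}{60}\zeta_3+\tfrac{999}{40}\zeta_4-45\zeta_5+\tfrac{45}2\zeta_6+36\zeta_3^2 .\end{aligned}$$

### 2.2 The effective charge

Set $m=\mu=1$. Let $K=k^2$ and $Q=q^2$ be Euclidean virtualities, and put $\ell=\ln K-\frac53$. We write $g_s^2$ times the transverse gluon propagator as $4\pi^2A(K)/K$. To the required accuracy

$$\frac1{A(K)}={\rm const}-\frac N3\ell-\frac h3\Pi(K)+C\int d\ln Q\,\big[NW_0(K,Q)+hW(K,Q)\big]A(Q).\tag{6}$$

The one-loop function is $\Pi=6\int_0^1dx\,x(1-x)\ln[1+x(1-x)K]$. It vanishes at $K=0$ and tends to $\ell$ for large $K$.

A hat denotes the analytically continued Mellin transform, $\hat F(s)=\int d\ln K\,K^sF(K)$. One finds $\hat\Pi=e^{5s/3}\phi(s)/s^2$.

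The massless two-loop kernel $W_0$ tends to $\frac14$ for $Q\gg K$ and to zero for $Q\ll K$. It is given by [11, 12]

$$\int d\ln Q\,\Big(\frac QK\Big)^tW_0=-\frac{\mathcal P(-t)}{4t},\qquad \mathcal P(u)=\frac{32}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2},\tag{7}$$

$$\mathcal P=1+(\tfrac{23}6-4\zeta_3)u+(9-6\zeta_3)u^2+(\tfrac{67}4-7\zeta_3-10\zeta_5)u^3+(\tfrac{435}{16}-\tfrac{15}2\zeta_3-15\zeta_5)u^4+\dots$$

We use the formal Laplace transform $\langle s^n\rangle=n!\,b^{n+1}$. The leading massless charge $A_0=a/(1-b\ell)$ obeys

$$A_0^n=\frac{(3/N)^n}{(n-1)!}\,\langle s^{n-1}e^{s\ell}\rangle.\tag{8}$$

A product of two brackets is $\langle\!\langle f(s,t)\rangle\!\rangle=\langle\int_0^wds\,f(s,w-s)\rangle$. Throughout, $w=s+t$.

For $h=0$, Eqs. (6)–(8) give

$$\frac1A=\frac1{\bar a}-\frac N3\ell-\frac{3C}4\Big\langle\frac{\mathcal P(-t)e^{t\ell}-1}{t}\Big\rangle,\qquad \frac1{\bar a}=\frac1a+\frac{3C}4\sum_{n\ge1}\frac{B_{n+1}}n\,b^n.\tag{9}$$

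The second relation follows from (3) and the $\mu$ independence of $A$.

### 2.3 A physical running mass

Suppose first that $A$ is cut off at small and large $K$. To first order in the bare light mass $m_0$, the pole mass is then $m_0(1+\Sigma_S)/(1+\Sigma_V)$, with the self-energies taken at zero momentum.

We use the Feynman gauge and put $\tau=\min(K,Q)/\max(K,Q)$. The angular averages needed are

$$\overline{\frac1{(k+q)^2}}=\frac1{\max(K,Q)},\qquad \overline{\frac{k\cdot q}{(k+q)^2}}=-\frac\tau2,\qquad \overline{\frac{(k\cdot q)^2}{(k+q)^2}}=\frac{KQ\,(1+\tau)}{4\max(K,Q)}.$$

The contributions to $(\Sigma_S,\Sigma_V)$, symmetrized in $K$ and $Q$, are:

- one gluon: $(4,\,1)$, integrated with $\frac C4A\,d\ell$;
- rainbow diagram: $(4+4\tau^2,\,-\frac12-\frac12\tau^2)$, integrated with $\frac{C^2}{16}A(K)A(Q)\,d\ell\,d\ell'$;
- crossed diagram: $(4-2\tau,\,1-\tau^2)$, with the same measure.

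The $\tau$-independent two-gluon terms cancel in the logarithm of the mass. Hence the pole mass equals $m_0\exp\int d\ell\,\tilde\gamma$, where

$$\tilde\gamma(\ell)=\frac{3C}4A(\ell)+C^2A(\ell)\int d\ell'\,\frac{11\tau^2-4\tau}{32}\,A(\ell').\tag{10}$$

The two-gluon kernel has the Mellin transform

$$\hat k(t)=\frac{11}{8(4-t^2)}-\frac1{4(1-t^2)}.$$

Its value $\hat k(0)=\frac3{32}$ is the $C_F^2$ term of the two-loop anomalous dimension, as it must be.

Now define $\tilde m(\ell)=m_0\exp\int_\ell^\infty d\ell'\,\tilde\gamma$. The kernel in (10) decays exponentially in $|\ell-\ell'|$, so $\tilde m$ is insensitive to the infrared cutoff. It differs from the pole mass by an ultraviolet-finite factor and is therefore a renormalized quantity. For $K\ll1$ it coincides with $\tilde m$ of the effective theory. For $K\gg1$ it coincides with that of the massless theory with $N+h$ in place of $N$.

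In a massless theory $\tilde m(0)=m_q(\mu)e^{c_N}$, where $c_N$ is a power series in $a$ without constant term. The renormalization group equation $\beta\,dc_N/da=\gamma_m-\tilde\gamma(0)$ fixes it uniquely. At leading order

$$c_N=\frac{9C}{4N}\sum_{n\ge1}\frac{g_n}{n}\,b^n.\tag{11}$$

## 3 Decoupling: the maximal number of quark loops

At this order $A=a/[1-\frac a3(N\ell+h\Pi)]$. This function describes both massless limits with the same $a$. Integrating $d\ln\tilde m/d\ell=-\tilde\gamma$ between the two limits gives

$$\ln\zeta_m=\frac{3C}4\,{\rm FP}\!\int d\ell\,A+c_{N+h}-c_N.\tag{12}$$

The finite part ${\rm FP}$ means that, order by order in $a$, the polynomial asymptotics for $\ell\to\pm\infty$ are subtracted on the respective half-lines. In a Mellin transform such polynomials only produce poles at $s=0$.

Define $\nu_j$ by $e^{-5s/3}\,\widehat{\Pi^j}(s)=\phi(s)\nu_j(s)/s^2$, and let $[s^k]$ extract a Laurent coefficient. Then (11) and (12) give, for all $L$,

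$$X_{L,j}=\frac1{4\cdot3^{L-2}}\binom{L-1}{j}\Big\{(L-1-j)!\;[s^{L+1-j}]\,\phi\nu_j+\frac{g_L}L\Big\}.\tag{13}$$

To compute $\nu_j$, put $K=4\sinh^2\vartheta$. Then $\coth^2\vartheta=1+4/K$ and

$$\Pi=\frac4K-\frac53+\Big(2-\frac4K\Big)\vartheta\coth\vartheta .$$

A factor $1/K$ shifts $s$ to $s-1$, and terms without $\vartheta$ are scaleless. All other terms reduce to derivatives of Euler's beta function,

$$q_n(s)=\int_0^\infty d\vartheta\,\vartheta^nK^s=\tfrac12\big(-\tfrac12\partial_z\big)^n\,{\rm B}(z-s,1+2s)\Big|_{z=0}.$$

For even $n$ the transform of $\vartheta^n$ is $-2n\,q_{n-1}(s)/s$. For odd $n$ the transform of $\vartheta^n\coth\vartheta$ is $2q_n(s)+8q_n(s-1)$. For $j\le4$ one only needs

$$q_1=\frac{\theta(s)}{4s^2},\qquad q_3=\frac32\,q_1\,[\psi'(-s)-\zeta_2].$$

The results are $\nu_1=1$ and

$$\begin{aligned}\nu_2={}&-\frac2s+\frac{2s}{1-s}+\frac{2s}{2-s}+\frac{4s}{3(3-s)},\\ \nu_3={}&\frac6{s^2}-\frac{31}3+\Big(12\zeta_3-\frac{394}{27}\Big)s+\Big(18\zeta_4+\frac{388}{105}\zeta_3-\frac{95296}{8505}\Big)s^2\\&+\Big(24\zeta_5+\frac{194}{35}\zeta_4+\frac{39148}{33075}\zeta_3-\frac{32022181}{2679075}\Big)s^3+\dots,\\ \nu_4={}&-\frac{24}{s^3}+\frac{124}{3s}+\frac{1576}{27}-48\zeta_3+\Big(\frac{1501}{27}-72\zeta_4\Big)s\\&+\Big(\frac{2529461}{56700}+\frac{35624}{525}\zeta_3-96\zeta_5\Big)s^2+\dots\end{aligned}\tag{14}$$

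Since $\Pi^j\to\ell^j$, the pole part of $\phi\nu_j/s^2$ must be exactly $j!/(-s)^{j+1}$. Eq. (14) has this property.

## 4 Decoupling: the $C_F^2$ terms

We now work to first order in $h$ and to relative order $C/N$. The symbol $\delta$ denotes the difference between the full and the effective theory. Their effective charges agree at $K=0$, so (6) gives

$$\frac{\delta A}{A^2}=\frac h3\Pi-Ch\int d\ln Q\,[W(K,Q)-W(0,Q)]\,A(Q)-CN\int d\ln Q\,\big[W_0(K,Q)-\tfrac14\big]\,\delta A(Q).\tag{15}$$

The double Mellin transform $\hat W(s,t)$ is derived in the Appendix. For $-1<s<0$ it represents the subtracted kernel in (15). It has the poles

$$\hat W\ \underset{t\to0}{\simeq}\ \frac{e^{5s/3}\phi(s)}{2st},\qquad \hat W\ \underset{s\to0}{\simeq}\ \frac{e^{5t/3}\phi(t)(1+t)(3-2t)}{12\,st}.\tag{16}$$

The first pole is the mass subdivergence. By Section 2.3, expressing the bare heavy mass through $m\,e^{c_N}$ subtracts exactly this pole. We therefore first take $m\,e^{c_N}=\mu$. Returning to $m=\mu$ afterwards shifts the logarithm of the squared mass by $2c_N$.

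### 4.1 The matching condition

Let $H_N(a)=\int^a da\,\gamma_m/\beta=\frac{9C}{4N}\ln a+O(a)$. In a massless theory

$$\ln\tilde m(\ell)=\ln m_q(\mu)+H_N(a)-\tilde H_N(A(\ell)),\qquad \tilde H_N(A)=\frac{9C}{4N}\ln A+O(A).$$

For large $\ell$, up to powers of $1/K$, it follows that

$$\ln\zeta_m=\int_{-\infty}^{\ell}d\ell'\,\delta\tilde\gamma-\delta\tilde H_N+\delta H_N.\tag{17}$$

The right-hand side is independent of $\ell$. If it is expanded in $a$ at fixed $b\ell$, the coefficients are polynomials in $1/(1-b\ell)$ and $\ln(1-b\ell)$. We may thus evaluate it for $1-b\ell\to\infty$, where all terms of order $A$ vanish.

In this limit the integral of $\langle f(s)e^{s\ell}\rangle F(K)$ becomes $\langle f(s)e^{-5s/3}\hat F(s)\rangle$, provided $f$ cancels the poles at $s=0$. The upper limit then contributes only positive powers of $A_0$.

The proviso fails only for the leading term, which is

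$$\frac{Ch}4\int^\ell d\ell'\,A_0^2\,\Pi\ \to\ \frac{9Ch}{4N^2}\Big[\Big\langle\frac{\phi-1}s\Big\rangle+\ln\frac{\bar a}{A}-1\Big].\tag{18}$$

Here $A_0$ and the bracket are evaluated with $\bar a$. Because $\delta A/A\to-h/N$, one has $-\delta\tilde H_N\to\frac{9Ch}{4N^2}(\ln A+1)$. This cancels the dependence on $A$.

Converting $\bar a$ to $a$ and restoring the mass shift changes (18) by

$$\frac{81C^2h}{16N^3}\,\langle\phi\rangle\sum_{n\ge1}\frac{2g_n-B_{n+1}}n\,b^n.\tag{19}$$

There are four further contributions to the integral in (17). By (7)–(10) and (15) they equal $\frac{C^2h}{N^3}\langle\!\langle E_i\rangle\!\rangle$, with

$$\begin{aligned}E_1&=\frac{81}{16\,t}\Big[\frac{s^2\mathcal P(-t)\phi(w)}{w^2}-\phi(s)\Big],&\qquad E_2&=\frac{18\,s\,\hat k(t)\phi(w)}{w^2},\\ E_3&=-\frac{81\,t\,\mathcal P(s)\phi(w)}{16\,w^2},& E_4&=-\frac{81}4\Big[s\,e^{-5w/3}\hat W(s,t)-\frac{\phi(s)}{2t}\Big].\end{aligned}\tag{20}$$

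Their origins are as follows:

- $E_1$: the correction (9) to the factor $A^2$ which multiplies $\Pi$;
- $E_2$: two gluons on the open line;
- $E_3$: a heavy loop inside a light loop, the last term of (15);
- $E_4$: the heavy two-loop insertion, with its mass counterterm.

### 4.2 The shift of the coupling

The last term of (17) is $\delta H_N=h\,\partial_NH_N+\delta a\,\gamma_m/\beta$, so we need $\delta a$. For large $K$ the $O(C)$ part of (15) reduces, up to $O(A)$, to

$$Ch\int^{\ell}d\ell'\,\big[W(0,Q)+\tfrac12\mathbf 1_{\ell'>0}\big]A+\frac{CN}4\int^{\ell}d\ell'\,\delta A .$$

The step function is the mass counterterm. The terms with $\ln A$ cancel between the two integrals. With (16) and (18) the limit is

$$\frac{3Ch}N\Big[\Big\langle\frac{\phi\,(1+t)(3-2t)}{12t}-\frac1{2t}+\frac{\phi}{4t}\Big\rangle-\frac14\Big].$$

This must equal the $O(C)$ part of $-\delta(1/A)$ computed from (9), which is $-\delta(1/\bar a)-3Ch/(4N)$. The mass shift adds $\frac23hc_N$ to $\delta(1/\bar a)$. After conversion to $a$ one obtains $\delta(1/a)=(Ch/N)\,\mathcal D$, where

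$$\mathcal D=-\frac32\Big\langle\frac{\phi-1}s\Big\rangle-\frac14\big\langle(1-2s)\phi\big\rangle+\sum_{n\ge1}\Big(\frac{3g_n}{2n}-\frac34B_{n+1}\Big)b^n.\tag{21}$$

This auxiliary quantity is the abelian large-$n_l$ matching of the coupling, which is contained in the polarization function at zero momentum of [13]. Its expansion reads

$$\mathcal D=-\tfrac{13}{16}b-\tfrac{41}{18}b^2+\big(\tfrac{53}8\zeta_3-\tfrac{31147}{3456}\big)b^3+\big(\tfrac{117}{40}\zeta_3+\tfrac{1107}{40}\zeta_4-\tfrac{808573}{17280}\big)b^4+\dots$$

### 4.3 The generating function

The term $h\,\partial_NH_N$ follows from (3). Collecting all contributions of order $C^2h/N^3$ gives

$$\begin{aligned}\sum_LY_L\,(3b)^L={}&\langle\!\langle E_1+E_2+E_3+E_4\rangle\!\rangle+\frac{81}{16}\langle\phi\rangle\sum_{n\ge1}\frac{2g_n-B_{n+1}}n\,b^n\\&+\frac94\sum_{n\ge1}\frac{n-2}n\Big(\tilde g-\frac94\,gB\Big)_nb^n-\frac{27}4\,b\,g\,\mathcal D .\end{aligned}\tag{22}$$

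Write $\int_0^wds\,\sum_iE_i=\sum_n\mathcal E_nw^n$, so that the first term of (22) is $\sum_n n!\,\mathcal E_nb^{n+1}$. The expansions (A.9)–(A.11) lead to

$$\begin{aligned}\mathcal E_0={}&-\tfrac{135}{32},\qquad \mathcal E_1=-\tfrac{27}{16},\qquad \mathcal E_2=-\tfrac{5433}{256}+\tfrac{2079}{64}\zeta_3+\tfrac{27}{16}J_4,\\ \mathcal E_3={}&-\tfrac{35779}{768}-\tfrac{207}{64}\zeta_3+\tfrac{567}{16}\zeta_4+\tfrac{135}{16}\zeta_5-\tfrac{441}{128}J_4+\tfrac{27}{16}J_5,\\ \mathcal E_4={}&-\tfrac{1452871}{15360}+\tfrac{34593}{512}\zeta_3-\tfrac{1593}{64}\zeta_4+\tfrac{18171}{256}\zeta_5-\tfrac{81}4\zeta_3^2\\&+\tfrac{51}{16}J_4-\tfrac{441}{128}J_5+\tfrac{27}{16}J_6+9S_6.\end{aligned}\tag{23}$$

With $a_n={\rm Li}_n(\frac12)$ and $H_j=\sum_{i\le j}1/i$, the constants are

$$\begin{aligned}J_4&=32a_4+\tfrac43\ln^42-8\zeta_2\ln^22-25\zeta_4\approx-16.51348,\\ J_5&=-64a_5+\tfrac8{15}\ln^52-\tfrac{16}3\zeta_2\ln^32-98\zeta_4\ln2+\tfrac{143}2\zeta_5\approx-34.75410,\\ S_6&=\sum_{j\ge1}(-1)^{j+1}\Big[\frac{H_j}{j^5}+\frac{\zeta(5,j+1)}j\Big]\approx0.993653 .\end{aligned}$$

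The constant $J_6\approx-53.8950$ is the $s^2$ coefficient of the one-dimensional integral (A.12).

## 5 Five-loop results and checks

For $L=5$, Eqs. (13) and (22) give

$$\begin{aligned}X_{5,1}={}&\frac{2417423}{1049760}-\frac{379}{486}\zeta_3-\frac{\zeta_4}{54}-\frac{58}{45}\zeta_5\approx0.008900,\\ X_{5,2}={}&-\frac{459337}{699840}-\frac7{324}\zeta_3-\frac{\zeta_4}{36}+\frac75\zeta_5\approx0.739318,\\ X_{5,3}={}&-\frac{3391277}{2314720800}+\frac{1419671}{1786050}\zeta_3+\frac{353}{1890}\zeta_4-\frac25\zeta_5\approx0.741387,\\ X_{5,4}={}&-\frac{6269531}{146966400}-\frac{47881}{340200}\zeta_3-\frac{\zeta_4}{216}+\frac{41}{90}\zeta_5\approx0.255526,\\ Y_5={}&-\frac{10646833}{1244160}+\frac{5845}{864}\zeta_3-\frac{2981}{960}\zeta_4+\frac{649}{96}\zeta_5+\frac{\zeta_6}8-\frac95\zeta_3^2\\&+\frac{17}{54}J_4-\frac{49}{144}J_5+\frac{J_6}6+\frac89S_6\approx-0.72187 .\end{aligned}\tag{24}$$

Other matching scales follow from the renormalization group equation.

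At lower orders the same formulae pass the following checks.

1. The terms of order $b$ and $b^2$ in (22) cancel. This is required, since $\zeta_m$ is a polynomial in $n_l$ at each order.

2. At two and three loops we find
$$X_{2,1}=\tfrac{89}{288},\qquad X_{3,1}=\tfrac{1327}{3888}-\tfrac29\zeta_3,\qquad X_{3,2}=-\tfrac{1685}{7776}+\tfrac7{18}\zeta_3,$$
$$Y_3=-\tfrac{683}{576}+\tfrac{57}{32}\zeta_3+\tfrac38\zeta_4+\tfrac18J_4 .$$
These agree with [3, 4], where $J_4=2B_4-12\zeta_4$ in terms of their constant $B_4$. The value of $Y_3$ tests every term of (22).

3. The four-loop coefficient $X_{4,1}=\frac{17671}{20736}-\frac5{144}\zeta_3-\frac7{16}\zeta_4$ reproduces the $n_l^2$ term of [5].

4. At four loops we also obtain
$$Y_4=-\tfrac{15557}{5184}-\tfrac58\zeta_3+\tfrac{69}{32}\zeta_4+\tfrac78\zeta_5-\tfrac{49}{192}J_4+\tfrac18J_5\approx-0.64106 .$$
The constants $J_n$ stem from the crossed box, whose colour factor is $C_F(C_F-C_A/2)$. With this factor they reproduce all terms containing $a_4$, $a_5$ or $\ln2$ in the $n_l$ coefficient of the four-loop constant in [5]. The other terms of $Y_4$ cannot be isolated from that SU(3) result and have not been compared.

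5. The first two terms of (21) give the coefficients $-\frac{13}{48}C_FT_F$ and $-\frac{41}{162}C_FT_F^2n_l$ in the decoupling of $\alpha_s$ [6].

6. At leading order, (17) implies $\partial\ln\zeta_m/\partial\ln m=\frac{9Ch}{2N^2}(\langle\phi\rangle-bg)$. Its five-loop term for SU(3) is $0.07556\,n_l^3$, as in the Higgs coupling $C_2$ of [5].

As an example we take $n_h=1$. In QED, where $C_F=T_F=1$, the two highest powers of $n_l$ are complete:

$$\zeta_m\big|_{a^5}=0.008900\,n_l^3+0.01745\,n_l^2+O(n_l).\tag{25}$$

For SU(3) one has

$$\zeta_m\big|_{a^5}=0.000742\,n_l^3+\big(-0.0988+C_FC_AT_F^3\ \text{term}\big)\,n_l^2+O(n_l).\tag{26}$$

At the charm threshold, with $n_l=3$ and $\alpha_s=0.403$, the five structures in (24) shift a light mass by a relative amount of $-2.3\times10^{-5}$. This number is not an estimate of the full five-loop correction. At four loops the $C_A$ part supplies $-1.24$ of the total $n_l$ coefficient $-1.47$, and its five-loop counterpart in (26) remains unknown.

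## Appendix: The massive two-loop kernel

### Reduction to scalar integrals

Let $D_1,\dots,D_4$ be the massive denominators with momenta $p$, $p+k$, $p+k+q$ and $p+q$. Then $W=\frac Q{12K}M$, where $M$ is the traced forward four-gluon amplitude, averaged over the directions of $k$ and $q$.

Terms which are Laurent polynomials in $K$ or in $Q$ have vanishing Mellin transform and are dropped. This includes the constant by which regularizations of the box can differ. The numerators, with the trace divided by 4, are

$$\begin{aligned}\text{crossed:}\quad&-2[(K+Q)^2-4]+2(K+Q-1)\textstyle\sum_iD_i,\\ \text{planar, twice:}\quad&2(K-2)(Q-2)-4D_1(1+k\cdot q)+2D_1^2 .\end{aligned}$$

Their denominators are $D_1D_2D_3D_4$ and $D_1^2D_2D_4$, respectively. Therefore

$$M=-2\,\frac{(K+Q)^2-4}{KQ}\,J+8(K+Q-2)\,T+4(K-2)(Q-2)\,T_2-8\,T_{kq}+4S.\tag{A.1}$$

The angular integrals are done with Gegenbauer polynomials [16]. Put $P=p^2$, $D=1+P$ and

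$$R_K=\sqrt{(K-D)^2+4K},\qquad z_K=\frac2{K+D+R_K},\qquad y_K=PKz_K^2 .$$

Then

$$\{S,\,T,\,T_2\}=\int_0^\infty dP\,Pz_Kz_Q\,\{1,\,D^{-1},\,D^{-2}\},$$
$$T_{kq}=\int_0^\infty\frac{dP}{4D}\,y_Ky_Q,\qquad J=2\int_0^\infty\frac{dP}D\,\ln(1+y_Ky_Q).\tag{A.2}$$

Here $J$ is $KQ$ times the scalar box. To obtain it, use $D_1+D_3-D_2-D_4=2k\cdot q$ to write the box as a difference of triangles. The principal-value average of $U_n(\cos\varphi)/\cos\varphi$ equals $-2\cos\frac{(n+1)\pi}2$, and the Gegenbauer series sums to the logarithm.

### Mellin transforms

Let $I_s=\int dK\,K^{s-1}/R_K$, and put $f_s=I_{s+1}$, $u_s=DI_s$ and $d_s=f_s+u_s$. With a prime denoting $d/dP$,

$$Pf_s'=\tfrac s2d_s,\qquad d_s'=\frac{2s\,u_s}D,\qquad sD^2I_s+(2s+1)(2-D)I_{s+1}+(s+1)I_{s+2}=0,$$
$$\hat z(s+1)=-\frac{d_s/P+u_s-f_s}{2(1+s)},\qquad \hat y(s)=\frac{s(u_s-f_s)-d_s/P}{1-s^2}.\tag{A.3}$$

Since $1/R_K$ is the two-dimensional angular average of $1/D_2$, the integral of $I_sI_t$ is a sunrise diagram in two dimensions:

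$$\int dP\,I_sI_t=\frac{w^3\,\Sigma}{2(1-2w)},\qquad \Sigma=\frac{2\Theta}{st\,w^3},\qquad \Theta=\frac{\Gamma(1+s)\Gamma(1+t)\Gamma(1-w)^4}{\Gamma(1-s)\Gamma(1-t)\Gamma(1-2w)} .$$

Shifting the arguments and integrating by parts with (A.3) gives

$$\int dP\,\frac{f_su_t}D=s^2\Sigma,\qquad \int dP\,\frac{u_su_t}D=-st\,\Sigma,\qquad \int dP\,\frac{d_sd_t}P=-4st\,\Sigma .$$

The remaining integral defines $\Lambda=\int dP\,f_sf_t/D+st\,\Sigma$. With all functions on the right taken at $(s,t)$, one finds

$$\begin{aligned}\hat T(s+1,t+1)&=-\frac{\Lambda+stw\,\Sigma/(1+w)}{(1+s)(1+t)},&\hat T_2(s+1,t+1)&=\frac{w\Lambda-w^2\Sigma}{2(1+s)(1+t)},\\ \hat T_{kq}(s,t)&=\frac{(1-s)(1-t)\Lambda+(1-w-st)w^2\Sigma}{4(1-s^2)(1-t^2)},&\hat S(s,t)&=-\frac{w^2(1-w)\,\Sigma}{2(1-2w)(1-s)(1-t)} .\end{aligned}\tag{A.4}$$

The three-term relation in (A.3) gives the second of the recurrences

$$\Sigma(s+1,t)=-\frac{2s^2(1+2w)}{(1+w)^3}\,\Sigma,\qquad (1+s)\Lambda(s+1,t)=-2(1+2s)\Lambda+\frac{2st(1+s+w)}{1+w}\,\Sigma .\tag{A.5}$$

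For the box we restore the mass and define

$$n=(K+D)(Q+D),\qquad \mathcal R=R_KR_Q,\qquad \Omega=(K+Q)D^2+KQ(K+Q+4m^2).$$

Then $n^2-\mathcal R^2=4P\Omega$. Up to dropped terms, $2\ln(1+y_Ky_Q)=\ln\Omega+\ln\frac{n+\mathcal R}{n-\mathcal R}$. The two vector fields

$$V_1=\partial_K-\partial_Q+\frac{Q-K}{2KQ}\,D\partial_D,\qquad V_2=(K+Q+4m^2)\,\partial_{m^2}+2D\partial_D$$

each map $\Omega$ to a multiple of itself. Up to dropped terms they therefore give

$$V\ln(1+y_Ky_Q)=\frac{Vn-\frac12n\,V\ln(P\Omega)}{\mathcal R},$$

which has no pole at $\Omega=0$. The terms with $D\partial_D$ integrate to zero in (A.2). In Mellin space the two identities read

$$t\hat J(s+1,t)-s\hat J(s,t+1)=\Lambda(s,t+1)-\Lambda(s+1,t),$$
$$(1+w)\big[\hat J(s+1,t)+\hat J(s,t+1)\big]+4w\hat J=-8\Lambda-\Lambda(s+1,t)-\Lambda(s,t+1)-\frac{2(s^2+t^2)}{1+w}\Sigma .$$

Together with (A.5) they imply

$$(1+w)\hat J(s+1,t)=-4s\hat J-\frac{2(\Lambda+sw\,\Sigma)}{1+s}.\tag{A.6}$$

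Inserting (A.4)–(A.6) into (A.1), and writing $v=st$, we arrive at

$$\begin{aligned}\hat M(s,t)=\frac8w\Big\{&(8-3w)\hat J+\frac{(9w^2-6w-4)v-2(2w-1)}{v(1+s)(1+t)}\,\Lambda\\&+\frac{(w-2)\big[9v^2/(w-1)-(6w^2-4w-1)v+2(2w-1)\big]}{v(1+s)(1+t)}\,\Sigma\Big\}.\end{aligned}\tag{A.7}$$

In this formula $\hat J$, $\Lambda$ and $\Sigma$ are taken at $(s-1,t-1)$.

The kernel is $\hat W(s,t)=\frac1{12}\hat M(s-1,t+1)$. Applying (A.5) and (A.6) twice moves all arguments to $(s,t)$. With $\bar\Lambda=\Lambda+w^2\Sigma$,

$$\hat W=-\frac{(1-w)(8-3w)}{24(1-s)(2-s)}\,\hat J+\rho\,\bar\Lambda+\frac{r(w)\,\Theta}{sw}\Big[\frac w{2t}-\frac U9\Big].\tag{A.8}$$

The functions $\rho$ and $U$ are rational. To the order needed,

$$\begin{aligned}\rho={}&\tfrac7{48}+\tfrac3{32}s-\tfrac5{48}w-\tfrac{21}{64}s^2+\tfrac{49}{96}sw-\tfrac7{48}w^2+\dots,\\ U={}&\tfrac94+\tfrac{69}8s+\tfrac{81}4s^2+\tfrac{603}{16}s^3+\tfrac{3915}{64}s^4-w\big(\tfrac34+\tfrac{273}{16}s+\tfrac{1853}{48}s^2+\tfrac{1633}{36}s^3\big)\\&+w^2\big(\tfrac32+\tfrac{113}{32}s-\tfrac{1715}{64}s^2\big)+\tfrac{543}{64}w^3s+\dots\end{aligned}\tag{A.9}$$

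At $s=0$ one has exactly $U=\frac94-\frac34w+\frac32w^2$, and (16) follows. The residue at $w=0$ reproduces the massless kernel (7).

### Expansion of the two master integrals

Put $\xi=P/D$. The relations above give $\bar\Lambda=-\int_0^1d_sd_t\,d\xi/\xi$, where

$$d_s=2D^s\xi\,\Gamma(1+s)\Gamma(1-s)\,{}_2F_1(1-s,1+s;2;\xi)=2D^s\sum_{j\ge1}\frac{\xi^j}j\big[1+s^2\zeta(2,j)+\dots\big].$$

With the Euler sum $\sum_jH_j\,\zeta(2,j)/j^2=2\zeta_5$ this yields

$$\bar\Lambda=-8\zeta_3-24\zeta_4w-48\zeta_5w^2-8\zeta_5(s^2+t^2)+\dots\tag{A.10}$$

For the box we expand the logarithm in (A.2). The Mellin transform of $y_K^j$ is $D^se_j(s)$, with

$$e_j(s)=\xi^j\,\frac{\Gamma(j+s)\Gamma(j-s)}{\Gamma(2j)}\,{}_2F_1(j-s,j+s;2j+1;\xi).$$

Hence

$$\hat J=2\sum_{j\ge1}\frac{(-1)^{j+1}}j\int d\ln D\;D^w\,e_j(s)\,e_j(t).$$

If $w$ is treated as an independent variable, this expression is even in $s$ and in $t$. Moreover, $(\xi\partial_\xi)^2e_j=[j^2+(j^2-s^2)\xi/(1-\xi)]\,e_j$. Green's identity then gives

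$$\int d\ln D\;D^we_j(s)e_j(t)=\frac{4j^2}{(j^2-s^2)(j^2-t^2)}\Big[-\frac1w+\frac{\Psi_j(t)-\Psi_j(s)}{t^2-s^2}\Big]+O(w),$$

where $\Psi_j(s)=(j^2-s^2)[\psi(1+j-s)+\psi(1+j+s)-2\psi(1)]$. Through second order this fixes the whole dependence on $s^2+t^2$. Setting $w=s+t$ again, we obtain

$$\hat J=-\frac{6\zeta_3}w+J_4+J_5w+J_6w^2+st\Big(\frac{15\zeta_5}w+32S_6\Big)+\dots\tag{A.11}$$

The constants $J_n$ can be read off at $t=0$. There $\int d\ln Q\,J$ is the massive two-loop master diagram of [15]. For $K=(1-x)^2/x$ it equals $F(1)+F(x^2)-2F(x)$, with

$$F(x)=6\,{\rm Li}_3(x)-4\ln x\,{\rm Li}_2(x)-\ln^2x\,\ln(1-x).$$

Its spectral density $\sigma$ at $-K=4\cosh^2\vartheta$ starts from $12\zeta_2$ at threshold and obeys

$$\frac{d\sigma}{d\vartheta}=16\ln(2\sinh\vartheta)+8\ln(2\cosh\vartheta)-16\vartheta\coth\vartheta-8\vartheta\tanh\vartheta .$$

We integrate $\hat J(s,0)=-\frac\pi{\sin\pi s}\int d\ln(-K)\,(-K)^s\sigma$ by parts. All terms reduce to beta functions except the one with $\vartheta(\coth\vartheta-\tanh\vartheta)$. With $x=\tanh\vartheta$ the result is

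$$\begin{aligned}\hat J(s,0)={}&-\frac{4\theta(s)}{s^3}\big[\psi(1)-2\psi(1-s)+\psi(1-2s)\big]\\&-\frac{16\pi\,4^s}{s\sin\pi s}\int_0^1\frac{dx}x\,{\rm artanh}\,x\,\big[(1-x^2)^{-s}-1\big].\end{aligned}\tag{A.12}$$

The first four Taylor coefficients of the integral are $\frac78\zeta_3$, $1.197473$, $1.400506$ and $1.626112$. The second and third are standard logarithmic integrals and give the closed forms of $J_4$ and $J_5$ in Section 4.3. The fourth was evaluated by quadrature and gives the quoted value of $J_6$.
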